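\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{times}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}{Theorem}
\newtheorem{Remark}{Remark}
\newtheorem{Assumption}{Assumption}
\newenvironment{Proof}[1][Proof]%
 {\begin{trivlist} \item[]{\bf #1. }}%
 {\hspace*{\fill}$\rule{.3\baselineskip}{.35\baselineskip}$\end{trivlist}}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bu}{{\bf u}}
\newcommand{\bphi}{\boldsymbol{\phi}}
\newcommand{\bpsi}{\boldsymbol{\psi}}
\newcommand{\iv}{^{({\rm iv})}}

\begin{document}

\title{\bf Exact normal form and persistence of travelling kinks \\
in discrete Klein--Gordon lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Iooss and Pelinovsky on the
persistence of travelling kinks with periodic tails in discrete
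Klein--Gordon lattices. One convolution and one contraction show that the
bounded solutions of the advance-delay equation are those of a scalar
fourth-order ordinary differential equation, a regular perturbation of the
normal form. Persistence then follows from transversality in $\R^4$. The
error bound improves from $\sqrt{\eps}$ to $\eps$, and uniqueness holds
without any condition at infinity. Keeping the period of the tails fixed
requires a non-degeneracy condition, which the original proof uses tacitly.
We show by an example that it cannot be dropped, and we prove that the
family of kinks persists without it.
\end{abstract}

\section{Introduction}

A chain of coupled oscillators need not inherit the travelling waves of its
continuum limit. We consider this problem for the lattice
\begin{equation}
\label{lattice}
\ddot u_n=\frac{u_{n+1}-2u_n+u_{n-1}}{h^2}+f(u_{n-1},u_n,u_{n+1}),
\qquad n\in\Z,
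\end{equation}
where $f\in C^\infty(\R^3)$ has the symmetries
\begin{equation}
\label{sym-f}
f(v,u,w)=f(w,u,v)=-f(-v,-u,-w).
\end{equation}
We write $F(u)=f(u,u,u)$. In the models of interest, such as
$F(u)=u-u^3$ and $F(u)=\sin u$, kinks join two states $u_-=-u_+$ with
$F(u_\pm)=0$ and $F'(u_\pm)<0$.

Let $c$ be the wave speed and $z$ the coordinate moving with the wave. Near
the point $(c,h)=(1,0)$ we fix $\gamma\in\R$ and $\tau>0$, and set
$$
c^{-2}=1-\eps\gamma,\qquad h^2c^{-2}=\eps^2\tau,\qquad
\delta=\sqrt{\eps},\qquad t=\delta z/h .
$$
The wave profile $u(t)$ solves the advance-delay equation
\begin{equation}
\label{AD}
u''(t)=(1-\eps\gamma)\,\frac{u(t+\delta)-2u(t)+u(t-\delta)}{\eps}
+\eps\tau f[u](t),
\end{equation}
where $f[u](t)=f(u(t-\delta),u(t),u(t+\delta))$. Its formal limit as
$\eps\to0$ is the normal form
\begin{equation}
\label{NF}
u\iv=12\gamma u''-12\tau F(u).
\end{equation}

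An equation of type (\ref{NF}) was used in \cite{CK00} to find multiple
kinks, which were then computed for the lattice in \cite{ACR03}. The
rigorous link between (\ref{AD}) and (\ref{NF}) is due to Iooss and
Pelinovsky \cite{IP06}. Their main theorem \cite[Theorem 3]{IP06} says that,
under generic assumptions, an odd connection between small periodic
solutions of (\ref{NF}) near $u_\pm$ continues uniquely to (\ref{AD}), with
the same period at infinity and an error $O(\sqrt\eps)$. (Our references and
comments concern the arXiv version of that paper.) Their proof follows the
spatial dynamics method of \cite{I00,IK00}. It splits an ill-posed evolution
problem by spectral projections and estimates the resolvent on unbounded
contours. This leaves a system in $\R^4$ with a non-local perturbation, so
the linearized operator has to be inverted on asymptotically periodic
functions, by a long analysis of a fundamental system. We know of no other
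proof.

We remove the non-locality first. Dividing (\ref{AD}) by one positive
Fourier multiplier gives a fourth-order equation whose right side is an
average over distances of order $\delta$. Such an equation is equivalent to
an ordinary differential equation (Theorem \ref{th-exact}). It then suffices
to intersect a plane with a hypersurface in $\R^4$, and a Lagrange identity
shows that the intersection is transversal (Theorem \ref{th-persistence}).
The tools are the inequalities of Gronwall and Landau--Kolmogorov, the
contraction principle and the implicit function theorem. We use no invariant
manifold theorem and no lemma from \cite{IP06}.

Several ideas are borrowed. Fourier multipliers were applied to the
continuum limit of lattice waves in \cite{FP99}. Center manifolds for
convolution equations were built without a phase space in \cite{FS18,CS22}.
The principle that equations with small delays reduce to ordinary ones goes
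back to Ryabov, Driver \cite{Dr68} and Kurzweil \cite{K71}; see also
\cite{C03}. The device of finding the reduced vector field as a fixed point
appears, for example, in \cite{TWZ12}. Families of symmetric periodic orbits
are classical \cite{De76} (see \cite[Lemma 1]{Sa25} for the case needed
here), and we obtain decaying orbits by Irwin's method \cite{Ir70}. Our
contribution is to bring the singular problem (\ref{AD}) within reach of
these elementary arguments.

The paper is organized as follows. Section 2 derives the non-local
fourth-order equation, and Section 3 makes it local. Section 4 proves the
persistence theorem, and Section 5 summarizes the results. The appendices
serve only for comparison with \cite{IP06}. Appendix A translates our result
into the variables used there, and also gives a short proof of the reduction
theorem \cite[Theorem 1]{IP06}. Appendix B shows that a condition on the
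period, used but not stated in \cite{IP06}, cannot be omitted.

\section{Dispersion relation and the non-local fourth-order equation}

Throughout, $\|\cdot\|$ is the supremum norm, constants $C$ do not depend on
$\eps$, and $\bu=(u,u',u'',u''')$. A bounded solution of (\ref{AD}) has
bounded derivatives of all orders, as one sees by differentiating the
equation. For an even measure or density $\mu$ we write
$\mu_\delta*v(t)=\int v(t+\delta s)\,d\mu(s)$.

\begin{Lemma}
\label{lemma-kernel}
There is a real even measure $\mu$, with $\int d\mu=1$ and
$\int e^{\sigma|s|}\,d|\mu|(s)<\infty$ for some $\sigma>0$, such that for
every $\eps>0$ a function $u\in C^4_b(\R)$ solves (\ref{AD}) if and only if
\begin{equation}
\label{nonlocal}
u\iv=12\,\mu_\delta*\big(\gamma u''-\tau f[u]\big)+\eps\tau f[u]''.
\end{equation}
\end{Lemma}

\begin{Proof}
Let $\Lambda(s)=(1-|s|)_+$ and $B(s)=2(1-|s|)_+^3$. By Taylor's formula,
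$$
\frac{u(t+\delta)-2u(t)+u(t-\delta)}{\eps}=\Lambda_\delta*u''
=u''+\frac{\eps}{12}B_\delta*u\iv .
$$
Hence (\ref{AD}) reads
\begin{equation}
\label{factored}
B_\delta*u\iv=12\gamma\,\Lambda_\delta*u''-12\tau f[u].
\end{equation}
The Fourier transforms of the two densities are the entire functions
$$
\hat\Lambda(k)=\frac{2(1-\cos k)}{k^2},\qquad
\hat B(k)=\frac{12(1-\hat\Lambda(k))}{k^2}.
$$
Thus $\hat B$ is the dispersion function $k^2-2+2\cos k$ with its quadruple
zero divided out. It is positive on $\R$. Since $\hat\Lambda=O(|k|^{-2})$
for $|{\rm Im}\,k|\le1$, it has finitely many zeros in that strip, and so
none in some strip $|{\rm Im}\,k|\le2\sigma$. There
$$
\hat\mu(k):=\frac{\hat\Lambda(k)}{\hat B(k)}
=\frac{1-\cos k}{6(1-\hat\Lambda(k))}=\frac{1-\cos k}{6}+O(|k|^{-2}).
$$
The first term is the transform of three point masses. The remainder is
analytic, and a shift of the contour shows that it is the transform of a
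function of size $O(e^{-2\sigma|s|})$. This defines $\mu$, and
$\hat\mu(0)=1$.

Finally, $1/\hat B=\hat\mu+k^2/12$. So the operator
$\mu_\delta*{}-\frac{\eps}{12}\partial_t^2$ is the inverse of $B_\delta*$ on
tempered distributions. It turns (\ref{factored}) into (\ref{nonlocal}).
\end{Proof}

\section{Reduction to an ordinary differential equation}

Let $S={\rm diag}(1,-1,1,-1)$. Let ${\cal R}$ be the Banach space of
functions $r\in C^3_b(\R^4)$ with $r(S\xi)=r(\xi)=-r(-\xi)$. For
$r\in{\cal R}$, the equation
\begin{equation}
\label{ODE}
u\iv=12\gamma u''-12\tau F(u)+r(\bu)
\end{equation}
is invariant under $t\mapsto-t$ and under $u\mapsto-u$.

\begin{Theorem}
\label{th-exact}
Fix $M>0$. For small $\eps>0$ there is $r_\eps\in{\cal R}$, with
$\|r_\eps\|_{C^3}\le C\eps$, such that a function $u\in C^4_b(\R)$ with
$\|u\|\le M$ solves (\ref{AD}) if and only if it solves (\ref{ODE}) with
$r=r_\eps$. All these solutions satisfy $\|u\|_{C^4}\le C$.
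\end{Theorem}

\begin{Proof}
We may modify $f$ outside $[-M,M]^3$, keeping (\ref{sym-f}), so that it has
compact support. Suppose that $u\in C_b^4$, $\|u\|\le M$, solves either
(\ref{nonlocal}), or (\ref{ODE}) with $\|r\|\le1$. Then
$\|u\iv\|\le C(1+\|u''\|+\|u'\|^2)$. The Landau--Kolmogorov inequalities
\begin{equation}
\label{LK}
\|u^{(j)}\|\le C\|u\|^{1-j/4}\|u\iv\|^{j/4},\qquad j=1,2,3,
\end{equation}
give $\|u\iv\|\le C(1+\|u\iv\|^{1/2})$. Therefore
$\|\bu\|+\|u\iv\|\le R$, with $R$ independent of $\eps$ and $r$.

Let $G_\delta[u]$ be the right side of (\ref{nonlocal}) at $t=0$:
$$
G_\delta[u]=12\int\big(\gamma u''-\tau f[u]\big)(\delta s)\,d\mu(s)
+\delta^2\tau f[u]''(0).
$$
It involves only $u,u',u''$. It is even in $\delta$, odd in $u$, and
unchanged by $t\mapsto -t$. Moreover
$G_0[u]=12\gamma u''(0)-12\tau F(u(0))$. Let $u_{r,\xi}$ be the solution of
(\ref{ODE}) with $\bu(0)=\xi$. Choose a smooth radial function
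$0\le\chi\le1$, equal to $1$ for $|\xi|\le R$ and to $0$ for $|\xi|\ge R+1$.
We look for a fixed point of
$$
({\cal T}r)(\xi)=\chi(\xi)\,\big(G_\delta-G_0\big)[u_{r,\xi}].
$$
The map ${\cal T}$ preserves the symmetries of $r$. We need two estimates,
both for $|\xi|\le R+1$.

First, let $\|r\|_{C^4}\le1$. By Gronwall's inequality and (\ref{ODE}),
$$
|\partial_\xi^j\partial_t^i u_{r,\xi}(t)|\le Ce^{C|t|},\qquad i,|j|\le4 .
$$
Since $\mu$ has an exponential moment,
$\partial_\delta^2\partial_\xi^jG_\delta[u_{r,\xi}]$ is bounded for small
$\delta$ and $|j|\le4$. As $G_\delta$ is even in $\delta$, we get
\begin{equation}
\label{est-1}
\|{\cal T}r\|_{C^4}\le C\delta^2=C\eps .
\end{equation}

Second, let $\|r\|_{C^1}\le1$. Suppose that $\bu(0)=\xi$ and that $u$
satisfies (\ref{ODE}) up to an additive error $E(t)$ with $\|E\|\le C$.
Gronwall's inequality gives
$|\bu(t)-\bu_{r,\xi}(t)|\le|t|e^{C|t|}\|E\|$. The integrand of $G_\delta$ is
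a Lipschitz function of the values of $\bu$ at $\delta s$ and
$\delta s\pm\delta$. The last term of $G_\delta$ is a smooth function of the
bounded quantities $\bu(0)$, $\bu(\pm\delta)$. Hence
\begin{equation}
\label{est-2}
\big|G_\delta[u]-G_\delta[u_{r,\xi}]\big|\le C\delta\|E\| .
\end{equation}

Taking $u=u_{\tilde r,\xi}$ in (\ref{est-2}), we find
$\|{\cal T}\tilde r-{\cal T}r\|\le C\delta\|\tilde r-r\|$. For small $\eps$
the iterates ${\cal T}^n0$ therefore converge uniformly, and they obey
(\ref{est-1}). By the Arzel\`a--Ascoli theorem they converge in $C^3$. The
limit $r=r_\eps$ is a fixed point, and $\|r\|_{C^3}\le C\eps$. The identity
${\cal T}r=r$ says that
\begin{equation}
\label{fixed}
G_\delta[u_{r,\xi}]=12\gamma\xi_3-12\tau F(\xi_1)+r(\xi),\qquad|\xi|\le R .
\end{equation}

If $u$ is a solution of (\ref{ODE}) as in the theorem, then (\ref{fixed})
with $\xi=\bu(t)$ is equation (\ref{nonlocal}) at the point $t$. Conversely,
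let $u$ solve (\ref{nonlocal}), and let $E$ be its error in (\ref{ODE}), so
that $\|E\|\le C$. By (\ref{fixed}) and (\ref{est-2}), for every $t$,
$$
|E(t)|=\big|G_\delta[u(t+\cdot)]-G_\delta[u_{r,\bu(t)}]\big|
\le C\delta\|E\| .
$$
Thus $E=0$ for small $\eps$.
\end{Proof}

\section{Persistence of kinks with periodic tails}

In the language of \cite{IP06}, odd solutions are anti-reversible and even
solutions are reversible. We use the following hypotheses from that paper.

\begin{Assumption}
\label{ass-1}
Equation (\ref{NF}) has an odd solution $u_0$ and a non-constant even
$T_0$-periodic solution $p_0$, such that
$\bu_0(t)-{\bf p}_0(t+\theta_0)\to0$ as $t\to+\infty$ for some $\theta_0$.
The solution $p_0$ has a Floquet multiplier $\lambda>1$.
\end{Assumption}

\begin{Assumption}
\label{ass-2}
The linearized equation
\begin{equation}
\label{lin}
v\iv=12\gamma v''-12\tau F'(u_0)v
\end{equation}
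has no odd solution $v\neq0$ with ${\bf v}(t)\to0$ as $t\to\pm\infty$.
\end{Assumption}

The multiplier $\lambda$ exists for the small periodic solutions considered
in \cite{IP06}, because $u_+$ is a saddle-center of (\ref{NF}). We need
smallness for nothing else.

It is also assumed in \cite{IP06} that $u_0$ lies in a smooth family
$u_\alpha$ of such solutions, with periods $T_\alpha$. As in the proof given
there, \emph{smooth} means that
$\alpha\mapsto(T_\alpha,\bu_\alpha(T_\alpha\,\cdot))$ is $C^1$ with values
in $\R\times C_b(\R,\R^4)$. That proof divides by
$$
k_1=T_0^{-1}\,\partial_\alpha T_\alpha|_{\alpha=0}
$$
when it determines the constant $\alpha_1(0)$, so it presupposes
$k_1\neq0$. Part (b) below is \cite[Theorem 3]{IP06} with this condition
made explicit and with a stronger conclusion. If $k_1=0$, the statement with
a fixed period can fail (Appendix B), but part (a) still applies.

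\begin{Theorem}
\label{th-persistence}
Let Assumptions \ref{ass-1} and \ref{ass-2} hold. There are
$\beta_0,\rho,C>0$ such that the following holds for all small $\eps>0$.
\begin{itemize}
\item[(a)] Equations (\ref{NF}) and (\ref{AD}) have curves of odd solutions
$u_{0,\beta}$ and $u_{\eps,\beta}$ respectively, $|\beta|\le\beta_0$, with
$u_{0,0}=u_0$. As $t\to\pm\infty$ these converge exponentially to periodic
solutions of periods $T_{0,\beta}$ and $T_{\eps,\beta}$, and
$$
|T_{\eps,\beta}-T_{0,\beta}|+
\|\bu_{\eps,\beta}(T_{\eps,\beta}\,\cdot)-\bu_{0,\beta}(T_{0,\beta}\,\cdot)\|
\le C\eps .
$$
\item[(b)] If $u_0$ lies in a smooth family with $k_1\neq0$, then (\ref{AD})
has exactly one odd solution $u$ with $\|u-u_0\|\le\rho$. It satisfies
$\|\bu-\bu_0\|\le C\eps$. As $t\to\pm\infty$ it converges exponentially to
$T_0$-periodic solutions of (\ref{AD}), which lie within $C\eps$ of the
limits of $u_0$.
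\end{itemize}
\end{Theorem}

We take $M=\|u_0\|+1$ and cut off $f$ as in Section 3. We write (\ref{ODE})
as $\bu'=N_r(\bu)$. Its flow $\Phi_r^t(\xi)$ is a $C^3$ function of
$(t,r,\xi)\in\R\times{\cal R}\times\R^4$. Even and odd solutions are those
with $\bu(0)$ in the planes
$$
\Sigma_+=\{\xi_2=\xi_4=0\},\qquad \Sigma_-=\{\xi_1=\xi_3=0\},
$$
respectively. Let $q_0={\bf p}_0(0)\in\Sigma_+$ and
${\cal M}=D\Phi_0^{T_0}(q_0)$. Since $S{\cal M}S={\cal M}^{-1}$,
$\det{\cal M}=1$ and ${\cal M}N_0(q_0)=N_0(q_0)$, the eigenvalues of
${\cal M}$ are $1,1,\lambda,\lambda^{-1}$. Fix $\kappa\in(\lambda^{-1},1)$,
and let $\ell_\kappa$ be the space of sequences $(z_n)_{n\ge0}$ in $\R^4$
with norm $\sup\kappa^{-n}|z_n|$. The next lemma describes the solutions
that stay near $p_0$.

\begin{Lemma}
\label{lemma-tails}
For small $(r,a,b)\in{\cal R}\times\R^2$ there are $C^1$ maps
$q=q(r,a)\in\R^4$, $T=T(r,a)\in\R$ and $z=z(r,a,b)\in\ell_\kappa$, equal to
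$q_0$, $T_0$ and $0$ at the origin, with the following properties.
\begin{itemize}
\item[(i)] $\Phi_r^T(q)=q$ and $\Phi_r^{nT}(q+z_0)=q+z_n$ for $n\ge0$.
\item[(ii)] For $r=0$, the map $(\theta,a,b)\mapsto\Phi_0^\theta(q+z_0)$ is
an immersion at the origin.
\item[(iii)] Let $\eta$ be small and $\|r\|_{C^3}+|T'-T_0|\le\eta$. If a
solution of (\ref{ODE}) satisfies $|\bu(nT')-q_0|\le\eta$ for all $n\ge0$,
then $\bu(0)=\Phi_r^\theta(q+z_0)$ for some $(\theta,a,b)=O(\eta)$ with
$T(r,a)=T'$.
\end{itemize}
\end{Lemma}

\begin{Proof}
\emph{Periodic orbits.} The non-zero vector $N_0(q_0)$ lies in $\Sigma_-$.
So the hyperplane $H=N_0(q_0)^\perp$ contains $\Sigma_+$ and is
$S$-invariant. Let $\Pi_r$ be the return map to $H$ near $q_0$, with return
time near $T_0$. Then $S\Pi_rS=\Pi_r^{-1}$, and $A=D\Pi_0(q_0)$ has
eigenvectors $e_0$, $e_+$, $e_-=Se_+$ with eigenvalues $1$, $\lambda$,
$\lambda^{-1}$. We have $Se_0=\pm e_0$, and $\dim\Sigma_+=2$ forces
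$\Sigma_+={\rm span}(e_0,e_++e_-)$.

For $\xi\in\Sigma_+$, the condition $\Pi_r\xi\in\Sigma_+$ is one scalar
equation. It is non-degenerate because $A(e_++e_-)\notin\Sigma_+$. Its
solutions form a $C^3$ curve $q(r,a)$, where $a$ is the $e_0$-coordinate of
$q-q_0$, and $\partial_aq(0,0)=e_0$. On this curve
$\Pi_rq=S\Pi_rSq=\Pi_r^{-1}q$. Hence $q$ and $\Pi_rq$ have the same image
under $I+\Pi_r$. That map is injective near $q_0$, since $I+A$ is
invertible. So $\Pi_rq=q$, and we let $T(r,a)$ be the return time of $q$.

\emph{Decaying orbits.} We solve $z_{n+1}=\Phi_r^T(q+z_n)-q$ in
$\ell_\kappa$. The right side is a $C^3$ function of $(r,a,z_n)$ that
vanishes at $z_n=0$, so it defines a $C^1$ map into $\ell_\kappa$. The
linearized operator $z\mapsto(z_{n+1}-{\cal M}z_n)$ is onto: one sums
forward from $n=0$ along the eigenvector $v_-$ of ${\cal M}$ for
$\lambda^{-1}$, and backward from infinity on the complementary invariant
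subspace. Its kernel is spanned by $(\lambda^{-n}v_-)$. By the implicit
function theorem, all small solutions form a $C^1$ family $z(r,a,b)$, where
$b$ is the $v_-$-coordinate of $z_0$, and $z(r,a,0)=0$. This proves (i). The
partial derivatives in (ii) are $N_0(q_0)$, $e_0$ and $v_-$. They are
independent, since the first two span the generalized eigenspace of
${\cal M}$ for the eigenvalue $1$.

\emph{Trapped orbits.} A solution as in (iii) crosses $H$ at times
$t_n=nT'+O(\eta)$, at points $\xi_n=q_0+O(\eta)$ with
$\xi_{n+1}=\Pi_r\xi_n$. Write $\xi_n=q(r,a_n)+y_n^+e_++y_n^-e_-$ and
$|y_n|=\max|y_n^\pm|$. Since $\Pi_r$ fixes $q(r,a_n)$,
$$
a_{n+1}=a_n+O(\eta|y_n|),\qquad
y^\pm_{n+1}=\lambda^{\pm1}y_n^\pm+O(\eta|y_n|).
$$
If $|y_n^+|>|y_n^-|$ for some $n$, this inequality persists and $|y_n^+|$
grows geometrically, which is impossible. Hence
$|y_n|=|y_n^-|\le\kappa^n|y_0|$. It follows that $a_n$ has a limit $a$, that
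$\xi_n=q(r,a)+O(\eta\kappa^n)$, and that
$t_{n+1}-t_n=T(r,a)+O(\eta\kappa^n)$. Summing, we get $T(r,a)=T'$ and
$t_n=nT'-\theta+O(\eta\kappa^n)$ with $\theta=O(\eta)$. So
$z_n=\bu(nT'-\theta)-q(r,a)$ has norm $O(\eta)$ in $\ell_\kappa$, and it is
one of the sequences found above.
\end{Proof}

\begin{Proof}[Proof of Theorem \ref{th-persistence}]
Write $\nu=(\theta,a,b)$, and fix a closed ball about $\nu=0$ on which the
map in (ii) is an embedding. Fix $\eta$ so small that (iii) gives parameters
inside this ball. By Assumption \ref{ass-1}, there is $t_*$ with
$|\bu_0(t_*+nT_0)-q_0|\le\eta/2$ for all $n\ge0$. Put
$$
Y(t;r,\nu)=\Phi_r^{t-t_*+\theta}(q+z_0).
$$
By (iii), $\bu_0=Y(\cdot\,;0,\nu_0)$ for some $\nu_0$, with period $T=T_0$.
More generally, let $u$ solve (\ref{ODE}), and suppose that
$$
d=\|r\|_{C^3}+|T'-T_0|+\|\bu(T'\cdot)-\bu_0(T_0\,\cdot)\|
$$
is small for some $T'$. Then
$|\bu(t_*+nT')-\bu_0(t_*+nT_0)|\le Cd$ for all $n$. So (iii) and the
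embedding property give
\begin{equation}
\label{capture}
\bu=Y(\cdot\,;r,\nu),\qquad T(r,a)=T',\qquad|\nu-\nu_0|\le Cd .
\end{equation}
By (i), we also have
\begin{equation}
\label{uniform}
Y(T(n+s);r,\nu)=\Phi_r^{Ts-t_*+\theta}(q+z_n),\qquad n\ge0,\quad 0\le s\le1 .
\end{equation}
Thus $Y$ converges exponentially to a $T$-periodic solution, and
$Y(T\cdot)$ is Lipschitz in $(r,\nu)$, uniformly on $[0,\infty)$.

\emph{Transversality.} At $(0,\nu_0)$, the derivatives $\partial_\theta Y$,
$\partial_aY$, $\partial_bY$ span a three-dimensional space $V$ of solutions
of (\ref{lin}). We identify solutions with their data at $t=0$. By
(\ref{uniform}), the elements of $V$ grow at most linearly as
$t\to+\infty$, and ${\bf w}=\partial_bY\ne0$ decays exponentially. For any
two solutions of (\ref{lin}), the expression
$$
\Omega(w,v)=w'''v-w''v'+w'v''-wv'''-12\gamma(w'v-wv')
$$
is independent of $t$. Letting $t\to+\infty$, we see that $\Omega(w,v)=0$
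for all $v\in V$. Suppose that $\Sigma_-\subset V$. Then, at $t=0$,
$$
0=\Omega(w,v)=(12\gamma w-w'')v'-wv'''
$$
for arbitrary values of $v'(0)$ and $v'''(0)$. Hence $w(0)=w''(0)=0$, so $w$
is odd. This contradicts Assumption \ref{ass-2}. Therefore
$V+\Sigma_-=\R^4$.

\emph{Part (a).} By transversality and the implicit function theorem, the
solutions of $Y(0;r,\nu)\in\Sigma_-$ near $(0,\nu_0)$ form a regular curve
$\nu(r,\beta)$, of class $C^1$ in $(r,\beta)$, with $\nu(0,0)=\nu_0$. These
give odd solutions of (\ref{ODE}); call their periods $P(r,\beta)$. Take
$r=0$ and $r=r_\eps$. Formula (\ref{uniform}) and oddness give the estimate
in (a). For small $\eps$ and $\beta$, the solutions and their periodic limits
are bounded by $M$. So for $r=r_\eps$ they solve (\ref{AD}), by Theorem
\ref{th-exact}.

\emph{Part (b).} Apply (\ref{capture}) to $u_\alpha$, with $r=0$ and
$T'=T_\alpha$. We get $T_\alpha=P(0,\beta)$ for some $\beta=O(\alpha)$. So
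$k_1\ne0$ forces $\partial_\beta P(0,0)\neq0$. Consequently
$P(r_\eps,\beta)=T_0$ has exactly one small root $\beta$, and
$\beta=O(\eps)$. This gives the required solution, and (\ref{uniform}) gives
the estimates.

Now let $u$ be any odd solution of (\ref{AD}) with $\|u-u_0\|\le\rho\le1$.
By Theorem \ref{th-exact}, it solves (\ref{ODE}) and $\|u\|_{C^4}\le C$. By
(\ref{LK}), $\|\bu-\bu_0\|\le C\rho^{1/4}$. If $\rho$ is small,
(\ref{capture}) applies with $T'=T_0$. Hence $u$ lies on the curve of part
(a), with $\beta$ small and $P(r_\eps,\beta)=T_0$. It is the solution just
found.
\end{Proof}

\begin{Remark}
{\rm As in the proof in \cite{IP06}, uniqueness refers to odd solutions,
which excludes translates. We have not used the linear solvability result
\cite[Theorem 2]{IP06}. As stated, that result lacks an orthogonality
condition on the forcing. Indeed, add the odd, asymptotically periodic term
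$u_0'(t)\tanh t$ to the right side of (\ref{lin}). Every solution then
satisfies $\frac{d}{dt}\Omega(v,u_0')=u_0'(t)^2\tanh t$, so ${\bf v}$ is
unbounded.}
\end{Remark}

\section{Conclusion}

Near $(c,h)=(1,0)$, travelling waves of (\ref{lattice}) with a given
amplitude bound are governed exactly by the ordinary differential equation
(\ref{ODE}). It differs from the normal form by $O(\eps)$ in $C^3$ and has
the same symmetries. The persistence theorem of \cite{IP06} follows because
Assumption \ref{ass-2} is a transversality condition. The same condition
produces the one-parameter family of kinks that was postulated there.

Like \cite{IP06}, we do not verify Assumptions \ref{ass-1} and \ref{ass-2}
for the $\phi^4$ or sine--Gordon models. That paper also asks whether the
existence or non-existence of kinks without tails carries over from
(\ref{NF}) to the lattice. Theorem \ref{th-exact} turns this into a question
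about a regular perturbation in $\R^4$, which we do not pursue here.

\appendix
\section{Comparison with the variables of \cite{IP06}}

Let $\zeta=t/\delta$ and $p\in[-1,1]$. In \cite{IP06}, a solution of
(\ref{AD}) is represented by
${\bf U}(\zeta)=(u(t),\delta u'(t),u(t+\delta p))$ in the space
$$
{\cal D}=\{(U_1,U_2,U_3)\in\R^2\times C^1[-1,1]:\ U_3(0)=U_1\}.
$$
The operator ${\cal L}{\bf U}=(U_2,\,U_3(1)-2U_1+U_3(-1),\,\partial_pU_3)$
has the generalized kernel spanned by ${\bf U}_0=(1,0,1)$,
${\bf U}_1=(0,1,p)$, ${\bf U}_2=(0,0,p^2/2)$ and ${\bf U}_3=(0,0,p^3/6)$.
Let ${\cal D}_h$ be its spectral complement. The variables $\bphi\in\R^4$
and $\bpsi\in{\cal D}_h$ are defined by
\begin{equation}
\label{split}
{\bf U}=\sum_{j=0}^3\delta^j\phi_{j+1}(t){\bf U}_j+\delta^3\bpsi(\zeta).
\end{equation}
The coupled system of \cite{IP06} is (\ref{AD}) written in these variables.
Its second equation is
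\begin{equation}
\label{psi}
\partial_\zeta\bpsi={\cal L}\bpsi+\delta g\,{\bf F}_0,\qquad
{\bf F}_0=\big(0,-\tfrac35,m(p)\big),\qquad m(p)=\tfrac25p-2p^3 .
\end{equation}
Here ${\bf F}_0\in{\cal D}_h$ is the projection of $(0,-1,0)$, and
$$
g=\gamma\phi_3+\gamma\delta\big(\psi_3(1)-2\psi_1+\psi_3(-1)\big)
-\tau f\big(U_3(-1),U_1,U_3(1)\big).
$$
The ``perturbed system'' of \cite[Theorem 3]{IP06} is the equation for
$\bphi$ that remains after $\bpsi$ is eliminated by the following result,
\cite[Theorem 1]{IP06}. The kernels of Section 2 give a direct proof of it.

\begin{Lemma}
\label{lemma-psi}
Fix $M>0$ and let $\eps$ be small. For each $\bphi\in C_b(\R,\R^4)$ with
$\|\bphi\|\le M$, equation (\ref{psi}) has exactly one solution in the unit
ball of $C_b(\R,{\cal D}_h)$, and $\|\bpsi\|\le C\delta$. If $\bphi$ is
anti-reversible, so is $\bpsi$. If $\bphi$ tends to $T$-periodic functions
at $\pm\infty$, then $\bpsi$ tends to the corresponding $T/\delta$-periodic
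solutions.
\end{Lemma}

\begin{Proof}
First replace $\delta g$ by a given $G\in C_b(\R)$. The first and third
components of (\ref{psi}) are equivalent to
$$
\psi_2=\psi_1',\qquad
\psi_3(\zeta,p)=\psi_1(\zeta+p)-\int_0^pm(p-s)G(\zeta+s)\,ds .
$$
Since $m(1-|s|)=\frac25\Lambda(s)-B(s)$ on $[-1,1]$, the second component
becomes
$$
\Lambda*\psi_1''-\psi_1''=\tfrac35G+\tfrac25\Lambda*G-B*G .
$$
This is solved by $\psi_1=K*G$, where
$\hat K=12(\frac35+\frac25\hat\Lambda-\hat B)/(k^4\hat B)$. The numerator is
$O(k^4)$ at $k=0$, so $\hat K$ is analytic in the strip of Lemma
\ref{lemma-kernel}. At infinity $\hat K=\frac35(1+k^2)^{-1}+O(|k|^{-4})$.
Hence $K$ and $K'$ are bounded and decay exponentially. We obtain a bounded
operator ${\cal K}:G\mapsto\bpsi$ from $C_b(\R)$ to $C_b(\R,{\cal D})$, which
preserves decay at either end.

The component of ${\cal K}G$ in the generalized kernel is a polynomial in
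$\zeta$. It vanishes if $G$ has compact support, and so for all $G$ by
dominated convergence. Thus ${\cal K}G$ takes values in ${\cal D}_h$. A
bounded solution with $G=0$ satisfies $B*\psi_1\iv=0$, so it is a constant
multiple of ${\bf U}_0$. Hence ${\cal K}G$ is the only bounded solution in
${\cal D}_h$.

Equation (\ref{psi}) now reads $\bpsi=\delta{\cal K}g$. On the unit ball,
$g$ is bounded and Lipschitz in $\bpsi$, uniformly in $\eps$. The
contraction principle gives existence, uniqueness and the bound. Symmetry
and periodicity pass from $\bphi$ to $\bpsi$ by uniqueness. If the
difference of two functions $\bphi$ tends to zero at one end, so does the
difference of their Picard iterates, and hence that of the uniform limits.
\end{Proof}

We can now recover \cite[Theorem 3]{IP06} in its own variables. Let $u$ be
given by Theorem \ref{th-persistence}(b). By Taylor's formula,
${\bf U}=\sum_{j\le3}\delta^ju^{(j)}{\bf U}_j+O(\delta^4)$ in ${\cal D}$. The
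spectral projections do not depend on $\delta$, so (\ref{split}) gives
$\bphi=\bu+O(\delta)=\bu_0+O(\sqrt\eps)$ and $\bpsi=O(\delta)$. Thus $\bpsi$
is the function of Lemma \ref{lemma-psi}, and $\bphi$ solves the perturbed
system. It inherits from $u$ the symmetry and the convergence to
$T_0$-periodic solutions. Conversely, an anti-reversible solution $\bphi$
close to $\bu_0$ yields an odd solution $\phi_1+\delta^3\psi_1$ of
(\ref{AD}) within $\rho$ of $u_0$. This solution must be $u$, and it
determines $\bphi$ through (\ref{split}).

\section{An example with constant period}

We show that Theorem \ref{th-persistence}(b) can fail for a smooth family
with $k_1=0$. Choose a smooth odd function $W$, positive for $t>0$, equal to
$t$ near $0$ and to $e^{-t}$ for large $t$. Define the odd increasing
function $U$ by $U'(t)=\int_t^\infty W(s)\,ds$, and put $u_+=U(\infty)$.
Then $U=u_+-e^{-t}$ for large $t$. Define $F$ on $(-u_+,u_+)$ by
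$$
12\tau F(U)=W''-12\gamma W,
$$
so that $U$ solves (\ref{NF}). Near $\pm u_+$ the function $F$ is affine, and
we extend it affinely. Since $|W''|\le CW$ for $t>0$, a large negative
$\gamma$ makes $F$ positive on $(0,u_+)$, with $F'(0)>0>F'(u_+)$. We choose
$\tau$ so that $F'(0)=1$, and take $f(v,u,w)=F(u)$. This lattice meets all
the conditions of \cite{IP06}.

For small $(a_1,a_2,b)$, equation (\ref{NF}) has solutions that equal
$$
u_++a_1\cos\omega t+a_2\sin\omega t-(1+b)e^{-t},\qquad \omega^2=1-12\gamma,
$$
for large $t$. At $U$, the decaying solution $w=U'$ of the linearized
equation is even. So the transversality argument of Section 4 applies, and
gives a smooth curve of odd solutions through $U$. Its tangent is odd, hence
not a multiple of $w$. Therefore $(a_1,a_2)\neq0$ at all other nearby points
of the curve. Take one of these as $u_0$. It satisfies Assumption
\ref{ass-1}, with arbitrarily small tails, and Assumption \ref{ass-2} holds
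by continuity. All members of the family have the period $T_0=2\pi/\omega$.

A $T_0$-periodic solution of (\ref{AD}) close to the tail of $u_0$ stays
where $F$ is affine, and its first Fourier coefficient is non-zero. This
requires
$$
\omega^2=(1-\eps\gamma)\,\frac{2-2\cos(\omega\sqrt\eps)}{\eps}
-\eps\tau F'(u_+).
$$
The right side is an entire function of $\eps$, and it is unbounded as
$\eps\to+\infty$, so it is not constant. The equality therefore fails for
all small $\eps>0$. No kink near $u_0$ has $T_0$-periodic tails.

\end{document}
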